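\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\title{Non-approximability of chromatic number\\ of string graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Can intersection graphs of curves in the plane be colored in polynomial time within a constant factor of
the optimum?  We prove that they cannot, unless $\text{P}=\text{NP}$.  This remains true when the curves are given
explicitly, are $x$-monotone, and start on a common vertical line, although a maximum independent set of such curves
can be found in polynomial time.  To our knowledge, only small constant factors were previously excluded
for intersection graphs of connected sets in the plane.

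We also show that the ratio of the chromatic number to the fractional chromatic number is unbounded for these graphs.
Both proofs use a construction resembling the tree-like product that Dvo\v{r}\'ak and Kawarabayashi introduced for minor-closed classes.
\end{abstract}

In general graphs, the chromatic number resists approximation: for each fixed $\varepsilon>0$, achieving the
ratio $n^{1-\varepsilon}$ on $n$-vertex graphs is NP-hard~\cite{zuckerman}.  Much more can be done when the graph records
the intersections of objects in the plane.  Disks can be colored within a constant factor of the optimum~\cite{marathe}.
For axis-parallel rectangles~\cite{rect} and for chords of a circle~\cite{davies}, $O(\omega\log\omega)$ colors suffice,
where $\omega$ is the clique number.  If the objects are graphs of continuous functions on a common interval,
then disjointness is a comparability relation~\cite{gru}, and an optimal coloring is a minimum partition into chains.

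All of these examples are \emph{string graphs}, that is, intersection graphs of curves in the plane.  A string graph is
\emph{outerstring} if the curves can be chosen to lie in a half-plane, each with an end on its boundary.
Keil et al.~\cite{keil} gave a polynomial-time algorithm for maximum weight independent set in outerstring graphs
represented by polygonal curves.  Removing largest independent sets one by one therefore colors such a graph $G$ within
the factor $1+\ln\alpha(G)$ of the optimum~\cite{lovasz}, where $\alpha(G)$ is the independence number.
For arbitrary polygonal curves, the approximation scheme of Adamaszek et al.~\cite{ahw} leads in the same way to the
factor $O(\log n)$ in quasi-polynomial time.

The known lower bounds are far from this.  Computing the chromatic number exactly is NP-hard for line segments~\cite{eet}
and even for chords of a circle~\cite{gjmp}.  Since planar graphs are string graphs, no factor below $4/3$ is achievable
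unless $\text{P}=\text{NP}$.  However, the usual way to exclude large factors is to show that large independent sets are hard to find,
and the algorithms just mentioned stand in its way.  As far as we know, the following basic question has remained open.

\begin{question}\label{que-main}
Is there a constant $\beta$ and a polynomial-time algorithm that, given a family of polygonal curves in the plane
with intersection graph $G$, colors $G$ using at most $\beta\chi(G)$ colors?
\end{question}

We answer it in the negative.  By a \emph{grounded monotone curve} we mean the graph of a continuous piecewise linear function
defined on an interval $[0,\ell]$; the number $\ell>0$ is the \emph{span} of the curve.  Intersection graphs of such curves are outerstring.

\begin{theorem}\label{thm-main}
For every positive integer $\beta$, there is a constant $a$ for which the following problem is NP-hard.
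The input is an integer $K$ and a family of grounded monotone curves, each made of at most $a$ line segments
with integer endpoints, whose intersection graph $G$ satisfies $\alpha(G)\le a$.  The task is to distinguish
the case $\chi(G)\le K$ from the case $\chi(G)>\beta K$.
\end{theorem}

\begin{corollary}\label{cor-main}
Unless $\text{P}=\text{NP}$, the chromatic number has no polynomial-time constant-factor approximation on string graphs,
on outerstring graphs, or on intersection graphs of simple polygons, even if a representation is part of the input.
\end{corollary}

The bound on $\alpha(G)$ in Theorem~\ref{thm-main} has to grow with $\beta$, because of the greedy algorithm described above.
So does the number of distinct spans, since the curves of any one span can be colored optimally.

A natural approach to Question~\ref{que-main} would be to round a fractional coloring.  It is known that the chromatic number
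of string graphs is not bounded in terms of the clique number~\cite{pawlik}, but the fractional chromatic number $\chi_f$ is
a much stronger lower bound.  Our construction shows, with no complexity assumption, that it is not strong enough.

\begin{theorem}\label{thm-frac}
For every positive integer $\beta$, some intersection graph $G$ of grounded monotone curves satisfies $\chi(G)>\beta\chi_f(G)$.
\end{theorem}

We do not settle the corresponding questions for segments, rectangles, or chords of a circle.
The factor of approximation for outerstring graphs also remains undetermined between super-constant and logarithmic.

Our construction resembles one in the work of Dvo\v{r}\'ak and Kawarabayashi~\cite{dk} on coloring in proper minor-closed classes.
They put a copy of a hard instance at every node of a rooted tree.  Given a coloring of the resulting product, they walk down
from the root, choosing each child according to the coloring so that new colors are collected on the way.  In their product,
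a good coloring also pays for every level of the tree, so the additive gap grows while the ratio stays at $4/3$.
We put instances of the hitting set problem at the nodes, and arrange that a good coloring uses the same colors on all levels.
The ratio then grows with the depth.

Several other ingredients are known.  We draw partial orders by curves as in~\cite{gru}, using
the fact that orders of bounded degree have bounded dimension (see~\cite{fk}).  Letting long curves cross beyond the ends of short ones
is familiar from the study of disjointness graphs of curves~\cite{mp,pt}.  The hardness of hitting set goes back to Lund and
Yannakakis~\cite{ly}.  Finally, we increase the girth of an instance by combining it with a sparse random hypergraph,
as was done for constraint satisfaction problems in~\cite{fv,kun}.

Section~\ref{sec-product} defines the product and bounds its chromatic number.  Section~\ref{sec-hard} derives
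the results stated above, using a probabilistic lemma proved in the Appendix.

\section{Tree-like product of hypergraphs}\label{sec-product}

We write $[n]=\{1,\ldots,n\}$.  A \emph{hypergraph} $H$ consists of a finite set $V(H)$ of \emph{points} and a finite family of non-empty
sets of points, called \emph{blocks}.  Different blocks may be equal as sets.  A \emph{matching} is a family of pairwise disjoint blocks.
Let $\tau(H)$ be the least size of a set of points meeting every block, and let $\tau^*(H)$ be the least total weight of
a non-negative weighting of points that gives every block weight at least $1$.
The \emph{incidence graph} of $H$ is the bipartite graph joining each block to its points.  By the \emph{girth} of $H$
we mean the girth of its incidence graph.

Let $T_k$ be the complete rooted binary tree whose root has depth $1$ and whose leaves have depth $k$.
We order its nodes so that each node comes after its left subtree and before its right subtree.
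A node does not count as its own ancestor.

A \emph{$(k,s)$-system} is a hypergraph $H$ together with a partition of its blocks into possibly empty matchings $M_{x,i}$,
where $x\in V(T_k)$ and $i\in[s]$.  These matchings are the \emph{layers}, and throughout,
$$t=s(2^k-1)$$
denotes their number.  We number the layers $1,\ldots,t$ in the lexicographic order of the pairs $(x,i)$, and $\lambda(e)$ is the number of
the layer containing the block $e$.  Let $H_x=M_{x,1}\cup\cdots\cup M_{x,s}$.  The \emph{level} of a block of $H_x$ is the depth of $x$.

For $j\in[k]$, let $E_j$ be the set of blocks of level at most $j$.  A \emph{$j$-chain} is a sequence $e_0,\ldots,e_r$ of blocks of $E_j$ such that
$\lambda(e_0)<\cdots<\lambda(e_r)$ and each two consecutive blocks intersect.  For distinct $e,f\in E_j$, we write $e\prec_j f$ if some
$j$-chain starts with $e$ and ends with $f$.  Then $\prec_j$ is a strict partial order on $E_j$, and
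\begin{equation}\label{eq-mono}
e\prec_j f\quad\text{implies}\quad e\prec_i f\quad\text{for all $i$ with $j\le i\le k$.}
\end{equation}
The vertices of the graph $T(H)$ are the blocks of $H$.  Two distinct blocks are \emph{non-adjacent} in $T(H)$ exactly when they are
comparable in $\prec_j$, where $j$ is the larger of their levels.  In particular, each layer is a clique, and so $\alpha(T(H))\le t$.

\begin{lemma}\label{lemma-draw}
For all positive integers $d$, $k$, and $s$, there is a constant $a$ with the following property.  If $H$ is a $(k,s)$-system
whose blocks have size at most $d$, then $T(H)$ is the intersection graph of a family of grounded monotone curves,
each made of at most $a$ line segments with integer endpoints.  For fixed $d$, $k$, and $s$, the family can be found in polynomial time.
\end{lemma}
\begin{proof}
Each block intersects at most $dt$ others, and a chain has at most $t$ blocks.  Hence, in each of the orders $\prec_j$, a block is
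equal or comparable to at most $D=(dt+1)^t$ blocks.

Fix $j\in[k]$.  We first find $2D^2$ linear extensions of $\prec_j$ such that each incomparable pair appears in both orders.
For $w\in E_j$, let $U(w)=\{w\}\cup\{v:w\prec_j v\}$.  This set intersects fewer than $D^2$ of the other sets $U(w')$.
Thus $E_j$ can be split greedily into $D^2$ possibly empty classes so that the sets $U(w)$ within a class are pairwise disjoint.
For a class $\{w_1,\ldots,w_r\}$, let $U_0=E_j\setminus\bigcup_i U(w_i)$ and form the two linear orders
$$U_0,U(w_1),\ldots,U(w_r)\qquad\text{and}\qquad U_0,U(w_r),\ldots,U(w_1),$$
where each of the listed sets is sorted by $\lambda$, with ties broken arbitrarily.  Each set $U(w_i)$ is closed upwards, so both orders extend $\prec_j$.
If $v$ is incomparable to $w_i$, then $v\notin U(w_i)$, and $v$ precedes $w_i$ in at least one of the two orders.
Every element of $E_j$ belongs to some class, so these extensions have the required property.

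Now list the extensions for $j=k$, then those for $j=k-1$, and so on down to $j=1$, obtaining linear orders $L_0,\ldots,L_{2kD^2-1}$.
The orders containing a block $e$ form an initial part $L_0,\ldots,L_\ell$ of this list, with $\ell\ge1$.
Represent $e$ by the polygonal curve through the points $(0,y_0),(1,y_1),\ldots,(\ell,y_\ell)$, where $y_h$ is the position of $e$ in $L_h$.

Consider distinct blocks $e$ and $f$, and let $j$ be the larger of their levels.  The orders containing both are precisely those
constructed for $\prec_k,\ldots,\prec_j$.  If $e\prec_j f$, then by (\ref{eq-mono}) the curve of $f$ lies strictly above the curve of $e$ at every integer
abscissa where both are defined.  Both curves are linear in between, so they are disjoint.  If $e$ and $f$ are incomparable in $\prec_j$,
then each of the two curves is somewhere above the other, and they intersect.
\end{proof}

Two blocks with a common point lie in different layers and form a chain by themselves.  Thus the blocks containing any given point
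form an independent set in $T(H)$.  Using these independent sets as color classes, we get the following.

\begin{observation}\label{obs-upper}
Every $(k,s)$-system $H$ satisfies $\chi(T(H))\le\tau(H)$ and $\chi_f(T(H))\le\tau^*(H)$.
\end{observation}

There are many other independent sets, since a chain may pass from one point to another.  When the girth is large,
a color that appears on both sides of a node loses this freedom at that node.

\begin{lemma}\label{lemma-freeze}
Let $H$ be a $(k,s)$-system of girth at least $4t$, let $I$ be an independent set in $T(H)$, and let $x$ be a node of $T_k$.
Suppose that $I$ contains blocks $e\in H_y$ and $f\in H_z$, where $y$ and $z$ are ancestors of $x$, the node $y$ precedes $x$, and $z$ follows $x$.
Then some point belongs to all blocks of $I\cap H_x$.
\end{lemma}
\begin{proof}
Given a chain $e_0,\ldots,e_r$, choose points $p_i\in e_{i-1}\cap e_i$ for $i\in[r]$.  This gives a walk $e_0p_1e_1\ldots p_re_r$ in the incidence graph.
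Omit each block $e_i$ with $0<i<r$ and $p_i=p_{i+1}$, merging the two occurrences of that point.  We call the result a \emph{trace} of the chain.
It is a walk from $e_0$ to $e_r$ of length less than $2t$.  It never turns straight back along an edge, because its consecutive points are distinct,
and so are its blocks.

Any two traces with the same ends are equal.  Indeed, together they use fewer than $4t$ edges, so their union is a tree by the
girth assumption, and each of them is the unique path between the two ends in this tree.

Let $j$ be the larger of the depths of $y$ and $z$.  As $I$ is independent and $\lambda(e)<\lambda(f)$, there is a $j$-chain from $e$ to $f$.
Let $W$ be its trace.  The depth of $x$ exceeds $j$, so $W$ contains no block of $H_x$.  The layers of $H_x$ are consecutive and lie between
those of $e$ and $f$.  Consequently, $W$ has a unique subwalk $e'pf'$ in which the layer of $e'$ is before all layers of $H_x$ and the layer of $f'$ is after them.

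Consider any $g\in I\cap H_x$.  We have $e\prec_k g\prec_k f$, so there is a $k$-chain from $e$ to $f$ through $g$.  Its trace equals $W$, and thus $g$ was omitted.
Hence $g$ contains the point of $W$ that lies between the last block of $W$ with a smaller value of $\lambda$ than $g$ and the first one with a larger value.
That point is $p$.
\end{proof}

We can now carry out the descent from the root.

\begin{lemma}\label{lemma-lower}
Let $H$ be a $(k,s)$-system of girth at least $4t$, and let $c$ and $\rho$ be positive integers with $(k-1)\rho>4sc$.
Suppose that for every node $x$, every set of at most $c$ points is disjoint from at least $\rho$ blocks of $H_x$.  Then $\chi(T(H))>c$.
\end{lemma}
\begin{proof}
Assume that $T(H)$ has a proper coloring with at most $c$ colors.  For a node $x$, let $C_x$ be the set of colors used on $H_x$.
Let $L_x$ be the union of the sets $C_y$ over the ancestors $y$ of $x$ that precede $x$, and let $R_x$ be the union over the ancestors that follow $x$.

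By Lemma~\ref{lemma-freeze}, for each color in $C_x\cap L_x\cap R_x$ we can choose a point lying in all blocks of $H_x$ of that color.
At most $c$ points are chosen, so at least $\rho$ blocks of $H_x$ contain none of them.  The colors of these blocks are not in $L_x\cap R_x$.
Since $H_x$ is a union of $s$ cliques, no color appears on more than $s$ of its blocks.  It follows that
$$|C_x\setminus L_x|+|C_x\setminus R_x|\ge |C_x\setminus(L_x\cap R_x)|\ge \rho/s.$$

Suppose that $x$ is not a leaf.  Its right child $x'$ satisfies $L_{x'}=L_x\cup C_x$ and $R_{x'}=R_x$, while its left child $x''$ satisfies
$L_{x''}=L_x$ and $R_{x''}=R_x\cup C_x$.  Thus, moving to one of the two children increases $|L_x|+|R_x|$ by at least $\rho/(2s)$.
Starting at the root and making $k-1$ such moves, we reach a leaf $x$ with
$$|L_x|+|R_x|\ge \frac{(k-1)\rho}{2s}>2c.$$
This is impossible, as only $c$ colors are available.
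\end{proof}

\section{Non-approximability}\label{sec-hard}

The only complexity result we need is the hardness of label cover.  It follows from the PCP theorem~\cite{almss} and the parallel repetition
theorem~\cite{raz}, applied to formulas in which each variable occurs five times~\cite{feige}.  The instances obtained in this way are
biregular.  Replacing the vertices on each side by a suitable constant number of twins makes them regular and preserves the optimal fraction
of satisfied edges.

\begin{theorem}[\cite{almss,feige,raz}]\label{thm-lc}
For every $\varepsilon>0$, there are positive integers $R$ and $\Delta$ for which the following problem is NP-hard.
The input is a $\Delta$-regular bipartite graph with parts $U$ and $W$, and a map $\pi_{uw}:[R]\to[R]$ for each edge $uw$ with $u\in U$ and $w\in W$.
A labeling $\varphi:U\cup W\to[R]$ \emph{satisfies} $uw$ if $\pi_{uw}(\varphi(u))=\varphi(w)$.  The task is to distinguish the case that some labeling
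satisfies all edges from the case that no labeling satisfies more than an $\varepsilon$ fraction of them.
\end{theorem}

Call a hypergraph \emph{$d$-bounded} if each block has at most $d$ points and each point lies in at most $d$ blocks.
The next lemma is standard~\cite{feige,ly}.  We include the argument because we need both bounds at once.

\begin{lemma}\label{lemma-hit}
For every positive integer $\gamma$, there is an integer $d$ such that, given a $d$-bounded hypergraph $B$ and a positive integer $N$, it is NP-hard
to distinguish $\tau(B)\le N$ from $\tau(B)>\gamma N$.
\end{lemma}
\begin{proof}
Take an instance from Theorem~\ref{thm-lc} with $\varepsilon<1/(32\gamma^2)$, and let $N=|U\cup W|$.  The points of $B$ are the pairs in $(U\cup W)\times[R]$.
For each edge $uw$ and each $Y\subseteq[R]$, there is the block
$$\{(u,i):\pi_{uw}(i)\in Y\}\cup\{(w,i):i\notin Y\}.$$
The blocks are non-empty, and $B$ is $d$-bounded for $d=\Delta2^R$.  If $\varphi$ satisfies all edges, then the $N$ points $(v,\varphi(v))$ meet every block.

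Conversely, suppose that a set $X$ of at most $\gamma N$ points meets every block, and let $X_v=\{i:(v,i)\in X\}$.
For each edge $uw$, the block with $Y=X_w$ shows that $\pi_{uw}(i)\in X_w$ for some $i\in X_u$.  At most $N/4$ vertices $v$ have $|X_v|>4\gamma$, and
by regularity they are incident with at most half of the edges.  Label each vertex $v$ independently by a uniformly random element of $X_v$.
Each of the remaining edges is satisfied with probability at least $1/(16\gamma^2)$.  Hence some labeling satisfies more than an $\varepsilon$ fraction of the edges.
\end{proof}

Placing identical copies of $B$ at the nodes of $T_k$ would create short cycles, so we twist the copies by means of an auxiliary hypergraph
of constant size.  We regard a tuple $z\in[n]^q$ as the block $\{(1,z_1),\ldots,(q,z_q)\}$ on the point set $[q]\times[n]$.
It is essential that $s_0$ below does not depend on $r$ or $g$.  The proof is in the Appendix.

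\begin{lemma}\label{lemma-random}
For every positive integer $q$, there is an integer $s_0$ such that for all positive integers $r$ and $g$, there are a positive integer $n$ and families
$F_1,\ldots,F_r$ of tuples from $[n]^q$ with the following properties.
\begin{itemize}
\item[(a)] Each family $F_i$ can be partitioned into $s_0$ possibly empty matchings.
\item[(b)] The hypergraph whose family of blocks is the disjoint union of $F_1,\ldots,F_r$ has girth at least $g$.
\item[(c)] For each $i\in[r]$ and all sets $A_1,\ldots,A_q\subseteq[n]$ of size at least $n/2$, at least $n/8$ tuples of $F_i$ lie in $A_1\times\cdots\times A_q$.
\end{itemize}
\end{lemma}

The whole reduction is contained in the following statement.

\begin{lemma}\label{lemma-reduce}
For all positive integers $\beta$ and $d$, there are positive integers $k$, $s$, and $n$, and a polynomial-time algorithm that turns any $d$-bounded hypergraph $B$
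into a $(k,s)$-system $H$ with blocks of size at most $d$ such that
\begin{itemize}
\item[(i)] $\chi(T(H))\le n\tau(B)$ and $\chi_f(T(H))\le n\tau^*(B)$, and
\item[(ii)] if $N$ is a positive integer and $\tau(B)>(2\beta+8)N$, then $\chi(T(H))>\beta nN$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $q=d^2$, let $s_0$ be given by Lemma~\ref{lemma-random}, and set
$$s=qs_0,\qquad k=4s\beta+2,\qquad t=s(2^k-1).$$
Apply Lemma~\ref{lemma-random} with $r=q(2^k-1)$ and $g=4t$.  Index the resulting families as $F_{x,j}$ with $x\in V(T_k)$ and $j\in[q]$,
and let $F$ be the hypergraph from (b).  None of these objects depends on $B$, so they can be built into the algorithm.

Each point of $B$ shares a block with fewer than $q$ other points, and each block intersects fewer than $q$ other blocks.
Hence, we can greedily find a map $\kappa:V(B)\to[q]$ that is injective on every block, and a partition of the blocks of $B$ into matchings $B_1,\ldots,B_q$.

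Let $V(H)=V(B)\times[n]$.  For each node $x$, each $j\in[q]$, each $b\in B_j$, and each $z\in F_{x,j}$, put into $H_x$ the block
$$e(b,z)=\{(v,z_{\kappa(v)}):v\in b\}.$$
As $b$ ranges over $B_j$ and $z$ ranges over one of the $s_0$ matchings of $F_{x,j}$, the blocks $e(b,z)$ are pairwise disjoint.
This splits $H_x$ into $s$ matchings, and so $H$ is a $(k,s)$-system.

We claim that $H$ has girth at least $4t$.  Map each point $(v,h)$ to $(\kappa(v),h)$, and each block $e(b,z)$ to $z$.
This is a homomorphism from the incidence graph of $H$ to that of $F$.  It is injective on the points of each block, by the choice of $\kappa$.
It is also injective on the blocks containing a given point $(v,h)$.  Indeed, the block $z$ of $F$ determines the pair $(x,j)$, and at most one block of $B_j$ contains $v$.
Thus a cycle is mapped to a closed walk of the same length that never turns straight back.  Such a walk contains a cycle, and the claim follows from (b).

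If $X\subseteq V(B)$ meets every block of $B$, then $X\times[n]$ meets every block of $H$.  Likewise, a weighting of $V(B)$ as in the definition of $\tau^*$
yields such a weighting of $V(H)$ by giving $(v,h)$ the weight of $v$.  Hence (i) follows from Observation~\ref{obs-upper}.

For (ii), consider a node $x$ and a set $P\subseteq V(H)$ of size at most $\beta nN$.  Let $X$ consist of the points $v\in V(B)$ such that
$(v,h)\in P$ for more than $n/2$ values of $h$.  Then $|X|\le2\beta N$.  Adding to $X$ one point of each block that it misses gives a set meeting all blocks of $B$.
Consequently, at least $\tau(B)-|X|>8N$ blocks of $B$ are disjoint from $X$.

Let $b\in B_j$ be one of them.  Set $A_{\kappa(v)}=\{h\in[n]:(v,h)\notin P\}$ for $v\in b$, and set $A_i=[n]$ for $i\notin\kappa(b)$.
All these sets have size at least $n/2$.  By (c), the block $e(b,z)$ is disjoint from $P$ for at least $n/8$ tuples $z\in F_{x,j}$.
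Summing over $b$, we find at least $nN$ blocks of $H_x$ disjoint from $P$.
Since $(k-1)nN>4s\beta nN$, Lemma~\ref{lemma-lower} with $c=\beta nN$ and $\rho=nN$ gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $d$ be given by Lemma~\ref{lemma-hit} for $\gamma=2\beta+8$, and let $(B,N)$ be an instance of the problem from that lemma.
Construct $H$ by Lemma~\ref{lemma-reduce}, and represent $G=T(H)$ by curves using Lemma~\ref{lemma-draw}.  The number of segments of each curve
and the independence number of $G$ are bounded in terms of $\beta$ alone.  Let $K=nN$.  If $\tau(B)\le N$, then $\chi(G)\le K$ by (i).
If $\tau(B)>\gamma N$, then $\chi(G)>\beta K$ by (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
An approximation within the factor $\beta$ would tell apart the two cases of Theorem~\ref{thm-main}.  This deals with string and outerstring graphs.
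In the proof of Lemma~\ref{lemma-draw}, two disjoint curves are at vertical distance at least $1$ wherever both are defined.
Hence, replacing the graph of each function $f$ by the simple polygon between the graphs of $f$ and $f+1/2$ does not change the intersection graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-frac}]
Let $m=4\beta+16$, and let $B$ have $2m$ points and all $m$-element sets of points as blocks.  Then $\tau(B)=m+1>2(2\beta+8)$, and
the constant weighting $1/m$ shows that $\tau^*(B)\le2$.  Apply Lemma~\ref{lemma-reduce} with $d=\binom{2m}{m}$ and $N=2$.
The graph $G=T(H)$ satisfies $\chi_f(G)\le2n$ and $\chi(G)>2\beta n$, and it has the required representation by Lemma~\ref{lemma-draw}.
\end{proof}

\section*{Appendix}

It remains to construct the auxiliary hypergraph.  We use the classical deletion method of Erd\H{o}s.

\begin{proof}[Proof of Lemma~\ref{lemma-random}]
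Let $m=q8^q$ and $s_0=8qm$.  Given $r$ and $g$, let $n$ be a sufficiently large multiple of $8$.  For each $i\in[r]$, let $F'_i$ consist of $mn$ tuples drawn
uniformly from $[n]^q$, with all draws independent.  Let $F'$ be the hypergraph formed by all $rmn$ tuples.
We show that the following two statements hold together with positive probability.
\begin{itemize}
\item[(A)] For each $i\in[r]$ and all sets $A_1,\ldots,A_q\subseteq[n]$ of size at least $n/8$, some tuple of $F'_i$ lies in $A_1\times\cdots\times A_q$.
\item[(B)] The incidence graph of $F'$ has at most $n/8$ cycles of length less than $g$.
\end{itemize}
For a fixed index and fixed sets, (A) fails with probability at most $(1-8^{-q})^{mn}\le e^{-qn}$.  There are at most $r2^{qn}$ choices of the index and the sets,
so the probability that (A) fails tends to $0$ as $n$ grows.

A cycle of length $2\ell$ passes through $\ell$ tuples and $\ell$ points.  A random tuple contains two prescribed distinct points with probability at most $n^{-2}$.
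Hence the expected number of such cycles is at most
$$(rmn)^\ell(qn)^\ell n^{-2\ell}=(rmq)^\ell.$$
The sum of these bounds over $2\ell<g$ does not depend on $n$.  By Markov's inequality, the probability that (B) fails also tends to $0$.

Fix an outcome satisfying (A) and (B).  Let $Y$ be a set of at most $n/8$ points that contains a point of each cycle of length less than $g$.
Call a point \emph{$i$-heavy} if it lies in more than $8m$ tuples of $F'_i$.  Each tuple has exactly one point in $\{j\}\times[n]$, so for each $j\in[q]$
this set contains fewer than $n/8$ points that are $i$-heavy.  Let $F_i$ consist of those tuples of $F'_i$ that contain no point of $Y$ and no $i$-heavy point.

Each tuple of $F_i$ intersects fewer than $8qm$ other tuples of $F_i$, so a greedy partition gives (a).  The choice of $Y$ gives (b).
For (c), remove from each $A_j$ all values $h$ such that $(j,h)$ is $i$-heavy or belongs to $Y$.  The reduced sets have size at least $n/4$,
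and every tuple of $F'_i$ in their product belongs to $F_i$.  Use (A) to select such a tuple, delete its coordinates from the respective sets, and repeat.
The sets have size at least $n/8$ during the first $n/8$ rounds, and thus we obtain $n/8$ distinct tuples, as required.
\end{proof}

\end{document}
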